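\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\II{\mathbb I}
\newcommand\LL{\mathbb L}
\renewcommand\O{\mathcal O}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\sHom{\mathcal H om}
\newcommand\At{\operatorname{At}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}
\newcommand\Cone{\operatorname{Cone}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\depth{\operatorname{depth}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\title[Stable pairs via Hartogs extension]{The virtual class of stable pairs via Hartogs extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
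Pandharipande and Thomas obtained a virtual class on the moduli space of stable pairs on a 3-fold by proving that a pair and its complex, taken with trivial determinant, have the same deformations. We give a short proof.

Away from the support curves, a family of such complexes is a line bundle, and so equals its own determinant. The resulting trivialization extends across the curves to a map whose cone is the required family of pairs. The virtual class and its deformation invariance then follow from the general deformation theory of perfect complexes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

To count curves in a nonsingular projective 3-fold $X$, one needs a compact moduli space with a virtual class. The theory of Pandharipande and Thomas \cite{PT} uses the projective scheme $P_n(X,\beta)$ of \emph{stable pairs}
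$$\O_X\xrightarrow{\ s\ }F.$$
Here $F$ is a pure 1-dimensional sheaf of class $\beta$ and Euler characteristic $n$, and $s$ generates $F$ at all but finitely many points.

The virtual class comes from the deformation theory of the complex
$$I=\{\O_X\to F\}\in D^b(X).$$
The difficulty is that the derived category does not remember the two terms. One must show that a deformation of $I$ with trivial determinant, over an arbitrary nilpotent thickening, still comes from a flat sheaf with a section.

It is enough to find the map $I\to\O$ in the deformed family, since $F$ is its cone. We do so in three steps.
\begin{enumerate}
\item[(i)] Off the support curves, $I$ is a line bundle. Hence $I=\det I\cong\O$ there.
\item[(ii)] The curves have codimension 2, so this isomorphism extends to a map $h^0(I)\to\O$. The support of $h^1(I)$ has codimension 3, so it extends further to a map $I\to\O$.
\item[(iii)] The cone restricts to a sheaf on each fiber, so it is a flat sheaf.
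\end{enumerate}
No nilpotence is involved, and the outcome is a bijection between families of pairs and families of complexes (Theorem \ref{main}).

Section \ref{defs} fixes notation and recalls two facts of commutative algebra. In Section \ref{defsec} we carry out (i)--(iii) and deduce the three theorems of \cite[Section 2]{PT}. The comparison of deformations \cite[Theorem 2.7]{PT} is Corollary \ref{nilp}. The existence of the virtual class
$$[P_n(X,\beta)]^{vir}\in A_{c_\beta}(P_n(X,\beta),\Z),\qquad c_\beta=\int_\beta c_1(X),$$
and its deformation invariance \cite[Theorems 2.14 and 2.15]{PT} make up Theorem \ref{vir}.

As in \cite{PT}, we quote Le Potier's moduli space, the construction of Behrend and Fantechi, and properties of the Atiyah class which hold for every perfect complex. The latter are stated in Section \ref{atiyah}. We assume no lemma of \cite{PT} and no result about moduli spaces of complexes.

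\subsection*{Past work}
The proof in \cite{PT} first shows that $h^0(I)$ is an ideal sheaf in the deformed family. To do so, it trims a locally free resolution to three terms, proves a purity statement by relative Serre duality, and establishes flatness of $h^0(I)$ off codimension 3. It then applies Koll\'ar's result on double duals \cite[Lemma 6.13]{Kollar} and builds $F$ by splicing extensions. None of these steps is needed here. By discarding the whole curve we work with a line bundle from the start. We never have to check that $h^0(I)\to\O$ is injective, or that $I$ has no negative cohomology, since both follow from (iii).

Several ideas are retained from \cite{PT}: recovering the pair as a cone, the vanishing of $\Ext^{\le2}(h^1(I),\O)$, testing flatness by derived restriction, and the computation in Lemma \ref{exts}. Mapping a rank 1 sheaf to its determinant is the classical way to recognize an ideal sheaf. The passage to an obstruction theory is due to Huybrechts and Thomas \cite[Section 4]{HT}, using the criterion of \cite[Theorem 4.5]{BF}. Proposition \ref{pot} is a pointwise form of their argument.

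For 2-dimensional pairs on 4-folds, comparison theorems were proved by Gholampour, Jiang and Lo \cite{GJL} and by Bae, Kool and Park \cite{BKP}. The latter proof again starts from a trimmed resolution and establishes an infinitesimal lifting property. Karpov \cite{Karpov} treats stable pairs on analytic families of 4-folds through complexes with trivialized determinant. We know of no earlier appearance of the argument (i)--(iii), though we have not compared it with every step of these three papers.

\section{Definitions}\label{defs}

\subsection{Families}\label{fam}
Schemes are separated and of finite type over $\C$. A \emph{family of 3-folds} is a smooth projective morphism
$$\pi\colon Y\to T$$
with connected fibers of dimension 3. The base may be nonreduced. For a closed point $t\in T$ and a complex $E$ on $Y$, we write $E_t$ for the \emph{derived} restriction to the fiber $Y_t$.

A \emph{family of stable pairs} on $Y$ is a coherent sheaf $F$, flat over $T$, with a section $s$ such that every $(F_t,s_t)$ is a stable pair. Its complex $I=\{\O_Y\to F\}$, placed in degrees 0 and 1, lies in an exact triangle
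\begin{equation}\label{tri}
I\xrightarrow{\ i\ }\O_Y\xrightarrow{\ s\ }F.
\end{equation}
Because $F$ is flat and $\pi$ is smooth, $I$ is perfect, and its formation commutes with base change.

A perfect complex $E$ has a determinant line bundle, compatible with pull-back \cite{KM}. For a line bundle $L$ we have $\det L=L$ and $\det(E\otimes L)\cong\det E\otimes L^{\operatorname{rank}E}$.

Let $\mathcal X\to B$ be a family of 3-folds over a nonsingular variety, and let $\beta$ be a locally constant family of nonzero curve classes. Isomorphism classes of families of stable pairs with invariants $(n,\beta)$ are represented by a projective $B$-scheme $\mathcal P_n(\mathcal X,\beta)$ \cite{LP}. When $B$ is a point, we write $P_n(X,\beta)$.

\subsection{Depth}
Let $Y\to T$ be a family of 3-folds. Call an open set $U\subset Y$ \emph{large} if its complement meets every closed fiber in codimension at least 2. Two large open sets have large intersection.

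\begin{lem}\label{depth}
Let $L$ be a line bundle on $Y$.
\begin{enumerate}
\item[(i)] If the support of a coherent sheaf $G$ has codimension at least $c$ in every closed fiber, then $\Ext^k(G,L)=0$ for $k<c$.
\item[(ii)] If $j\colon U\hookrightarrow Y$ is large, then $L\to j_*j^*L$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose a closed set $W\subset Y$ has codimension at least $c$ in every closed fiber. By semicontinuity, the same holds in every fiber. For any point $y\in W$, flatness of $\pi$ and regularity of the fibers give
$$\depth\O_{Y,y}=\depth\O_{T,\pi(y)}+\dim\O_{Y_{\pi(y)},y}\ \ge\ c$$
by \cite[Theorem 23.3]{Mat}. Both claims are the usual consequences of this bound on depth \cite[Expos\'e III, Section 3]{SGA2}.
\end{proof}

\subsection{Flatness}
The next criterion is well known; see \cite[Lemma 4.3]{Br}.

\begin{lem}\label{flat}
Let $E$ be a perfect complex on $Y$. If every $E_t$ is a sheaf in degree $0$, then $E$ is a sheaf in degree $0$, flat over $T$.
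\end{lem}

\begin{proof}
By Nakayama's Lemma, the top cohomology of a nonzero object of $D^b(Y)$ survives restriction to some closed fiber. So $E$ has no positive cohomology, and there is an exact triangle $K\to E\to F$ with $F=h^0(E)$ and $K$ in negative degrees. The exact sequence
$$0=h^{-1}(E_t)\to h^{-1}(F_t)\to h^0(K_t)=0$$
shows that $\mathrm{Tor}_1^{\O_T}(F,\C_t)=0$ for every closed point $t$. Hence $F$ is flat, by the local criterion. Then $E_t\to F_t$ is an isomorphism, so $K_t=0$ for every $t$, and $K=0$.
\end{proof}

\section{Deformations and the virtual class}\label{defsec}

\subsection{From complexes to pairs}\label{core}
Let $Y\to T$ be a family of 3-folds. Call a perfect complex $I$ on $Y$ \emph{admissible} if each $I_t$ is isomorphic in $D^b(Y_t)$ to the complex of a stable pair. This is a condition on the closed fibers separately.

\begin{lem}\label{hartogs}
An admissible complex $I$ is a line bundle in degree $0$ on some large open set $U$. For every such $U$, restriction
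$$\Hom(I,\O_Y)\to\Hom(I|_U,\O_U)$$
is bijective.
\end{lem}

\begin{proof}
Let $y\in Y_t$ be a closed point, and let $(G,\sigma)$ be a stable pair with complex $I_t$. Near $y$, represent $I$ by a finite free complex whose differentials vanish at $y$. Its term in degree $k$ has rank
$$\dim h^k(I_t\otimes^L\C_y).$$
So there are no terms above degree 1, and there is none in degree 1 if $\sigma$ is onto at $y$. If $y$ is not in the support of $G$, the only term has rank 1 and degree 0. This last case proves the first claim. We also see that $h^{>1}(I)=0$, and that the support of $Q=h^1(I)$ meets each closed fiber in a finite set.

A map from $\tau^{\le0}I$ to a sheaf is the same as a map from $h^0(I)$. The triangle $\tau^{\le0}I\to I\to Q[-1]$ therefore gives an exact sequence
$$\Ext^1(Q,\O_Y)\to\Hom(I,\O_Y)\to\Hom(h^0(I),\O_Y)\to\Ext^2(Q,\O_Y).$$
The outer groups are zero by Lemma \ref{depth}(i). By Lemma \ref{depth}(ii) and adjunction,
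$$\Hom(h^0(I),\O_Y)=\Hom(h^0(I),j_*\O_U)=\Hom(h^0(I)|_U,\O_U).$$
Finally, $h^0(I)|_U=I|_U$.
\end{proof}

\begin{thm}\label{main}
The assignment $(F,s)\mapsto\{\O_Y\to F\}$ is a bijection from isomorphism classes of families of stable pairs on $Y$ to isomorphism classes of admissible complexes with trivial determinant.
\end{thm}

\begin{proof}
A \emph{generic trivialization} of an admissible complex $I$ will mean a map $\phi\colon I\to\O_Y$ which is invertible on some large open set. Two of these differ by a unit on a common large open set. The unit and its inverse extend to $Y$ by Lemma \ref{depth}(ii), and the two maps differ by the extended unit by Lemma \ref{hartogs}. A unit acts as an automorphism of $I$, so
\begin{equation}\label{unique}
\O_Y\to\Cone(\phi)\ \text{ is independent of $\phi$,}
\end{equation}
up to an isomorphism of cones commuting with the maps from $\O_Y$.

Suppose $I$ is the complex of a family $(F,s)$. The map $i$ of \eqref{tri} is invertible off the support of $F$, so it is a generic trivialization. By \eqref{unique}, $I$ determines $(F,s)$ up to isomorphism. Moreover $\det I$ is trivial on a large open set, and hence on $Y$ by Lemma \ref{depth}(ii).

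Now let $I$ be any admissible complex with trivial determinant. With $U$ as in Lemma \ref{hartogs}, the isomorphism
$$I|_U\ \cong\ (\det I)|_U\ \cong\ \O_U$$
extends to a map $\phi\colon I\to\O_Y$. Complete it to an exact triangle
$$I\xrightarrow{\ \phi\ }\O_Y\xrightarrow{\ s\ }F.$$
Each $\phi_t$ is a generic trivialization of $I_t$. By \eqref{unique} on the 3-fold $Y_t$, the map $\O_{Y_t}\to F_t$ is isomorphic to the stable pair whose complex is $I_t$. Lemma \ref{flat} now shows that $F$ is a sheaf, flat over $T$. Thus $(F,s)$ is a family of stable pairs with complex $I$.
\end{proof}

\begin{cor}\label{nilp}
Let $T_0\subset T$ be defined by a nilpotent ideal, and let $I_0$ be the complex of a family of stable pairs $(F_0,s_0)$ over $T_0$. Let $I$ be a perfect complex on $Y$ with trivial determinant whose derived restriction over $T_0$ is isomorphic to $I_0$. Then
$$I\cong\{\O_Y\xrightarrow{\ s\ }F\}$$
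for a flat deformation $(F,s)$ of $(F_0,s_0)$, unique up to isomorphism.
\end{cor}

\begin{proof}
The schemes $T_0$ and $T$ have the same closed points, so $I$ is admissible and Theorem \ref{main} provides $(F,s)$. Its restriction over $T_0$ has complex $I_0$, so is isomorphic to $(F_0,s_0)$ by the same theorem.
\end{proof}

\subsection{Trace-free Ext groups}
For a perfect complex $I$ of rank 1, the identity and the trace give a splitting
$$R\sHom(I,I)=\O\oplus R\sHom(I,I)_0$$
into self-dual summands. A subscript 0 on an Ext group refers to the second summand.

\begin{lem}\label{exts}
Let $I$ be the complex of a stable pair $(F,s)$ of class $\beta$ on a nonsingular projective 3-fold $X$. Then $\Ext^k(I,I)_0=0$ for $k\ne1,2$, and
$$\dim\Ext^1(I,I)_0-\dim\Ext^2(I,I)_0=c_\beta.$$
\end{lem}

\begin{proof}
Let $L$ be a line bundle and $k\le0$. From \eqref{tri} we get the exact sequence
$$\Ext^{k-1}(I,F\otimes L)\to\Ext^k(I,I\otimes L)\to\Ext^k(I,L).$$
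For $k<0$ the first group vanishes for degree reasons. For $k=0$ it is $\Hom(h^1(I),F\otimes L)$, which vanishes as $F$ is pure. So the second arrow in
$$H^k(L)\xrightarrow{\ \id\ }\Ext^k(I,I\otimes L)\to\Ext^k(I,L)$$
is injective. The composition is bijective by \eqref{tri}, since $\Ext^{\le1}(F,L)=0$. Hence the first arrow is bijective, and $\Ext^k(I,I\otimes L)_0=0$. Taking $L=\O_X$ gives the vanishing in degrees $\le0$. Taking $L=K_X$ gives it in degrees $\ge3$, by Serre duality.

Riemann--Roch gives $\chi(F,F)=0$, so
$$-\chi(I,I)_0=\chi(\O_X,F)+\chi(F,\O_X)=\chi(F)-\chi(F\otimes K_X),$$
which is $c_\beta$.
\end{proof}

\subsection{Atiyah classes}\label{atiyah}
Let $Y$ be any closed subscheme of a nonsingular variety $M$, with ideal $J_Y$. Its truncated cotangent complex is
$$\LL_Y=\{J_Y/J_Y^2\to\Omega_M|_Y\},$$
in degrees $-1$ and 0. Every perfect complex $E$ on $Y$ has an Atiyah class
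$$\At(E)\in\Ext^1(E,E\otimes\LL_Y),$$
which lifts the classical one and is compatible with pull-back \cite{HT}. We use three general facts.
\begin{enumerate}
\item[(A)] Let $Y\subset Y'\subset M$ be closed subschemes such that the ideal $N$ of $Y$ in $Y'$ has square zero. Let $\kappa\colon\LL_Y\to N[1]$ be induced by $J_Y/J_Y^2\to N$. Then $E$ is the derived restriction of a perfect complex on $Y'$ if and only if $(\id\otimes\kappa)\circ\At(E)=0$. This is the main theorem of \cite{HT}.
\item[(B)] We have $\tr\At(E)=\At(\det E)$ in $H^1(Y,\LL_Y)$. This is the main theorem of \cite{La}.
\item[(C)] Deformations $E_\epsilon$ of $E$ over $\C[\epsilon]/(\epsilon^2)$, with a given identification at $\epsilon=0$, are classified by $\Ext^1(E,E)$. Taking determinants corresponds to taking traces. See \cite[Section 1]{LO}.
\end{enumerate}
The class in (C) is that of the extension $E\xrightarrow{\epsilon}E_\epsilon\to E$. By the definition of the classical Atiyah class through first jets, it is the contraction of $\At(E_\epsilon)$ with $\partial/\partial\epsilon$ at $\epsilon=0$, up to a sign convention which plays no role.

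\subsection{Obstruction theory}
We treat the absolute and relative cases together. With $\mathcal X\to B$ as in Section \ref{fam}, write
$$P=\mathcal P_n(\mathcal X,\beta),\qquad\pi\colon Y=\mathcal X\times_BP\to P.$$
Let $\II$ be the complex of the universal pair, and set
$$\EE=\big(R\pi_*R\sHom(\II,\II)_0[1]\big)^\vee\cong R\pi_*\big(R\sHom(\II,\II)_0\otimes\omega_\pi\big)[2].$$
By base change and Lemma \ref{exts}, $\EE$ is perfect of amplitude $[-1,0]$ and rank $c_\beta$.

Embed $P$ in a projective bundle $A$ over $B$, with ideal $J$. As $A$ is nonsingular, $P$ has enough vector bundles, and $\EE$ is represented globally by two of them. Let
$$\LL=\{J/J^2\to\Omega_{A/B}|_P\}$$
be the truncated cotangent complex of $P$ over $B$. The embedding of $Y$ in $\mathcal X\times_BA$ gives a map $\LL_Y\to\pi^*\LL$ which is the identity in degree $-1$.

Since $\det\II$ is trivial by Theorem \ref{main}, $\At(\II)$ is trace-free by (B). Using the projection formula, it determines an element
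$$\alpha\in H^1\big(Y,R\sHom(\II,\II)_0\otimes\pi^*\LL\big)=\Hom(\EE,\LL).$$
This is the map \cite[(2.13)]{PT}.\footnote{There the map is written with values in the full cotangent complex, and here it is truncated as in \cite{HT}. Only the truncation enters the axioms for an obstruction theory and the construction of the virtual class.}

\begin{prop}\label{pot}
The map $\alpha\colon\EE\to\LL$ is a perfect obstruction theory for $P$ over $B$: $h^0(\alpha)$ is bijective and $h^{-1}(\alpha)$ is surjective.
\end{prop}

\begin{proof}
Let $p\in P$ be a closed point, with complex $I$ on a fiber $X$ of $\mathcal X$. Composition with $\alpha$ gives maps
$$\alpha^k\colon\Ext^k(\LL,\C_p)\to\Ext^k(\EE,\C_p)=\Ext^{k+1}(I,I)_0,$$
which send $\kappa$ to $(\id\otimes\pi^*\kappa)\circ\At(\II)$. It suffices to show, for every $p$, that $\alpha^0$ is bijective and $\alpha^1$ is injective. Indeed, $\Ext^{\le1}(\Cone(\alpha),\C_p)$ then vanishes for every $p$. By Nakayama's Lemma, $\Cone(\alpha)$ has no cohomology in degrees $\ge-1$.

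The source of $\alpha^0$ is the relative tangent space at $p$. By Theorem \ref{main}, its elements are the isomorphism classes of perfect complexes on $X\times\Spec\C[\epsilon]/(\epsilon^2)$ with trivial determinant and closed fiber isomorphic to $I$. The automorphisms of $I$ are scalars by Lemma \ref{exts}, so they lift, and the choice of identification with $I$ is immaterial. By (C) and the remark following it, $\alpha^0$ maps these classes bijectively to $\Ext^1(I,I)_0$.

Next suppose $\alpha^1(\kappa)=0$. Since $\Ext^1(\Omega_{A/B}|_P,\C_p)=0$, the class $\kappa$ is induced by a map
$$\lambda\colon J/J^2\to\C_p.$$
We may assume $\lambda\ne0$. The kernel of $J\to\C_p$ then defines a square zero thickening $P\subset P'\subset A$ with ideal $\C_p$. By (A), $\II$ extends to a perfect complex $\II'$ on $\mathcal X\times_BP'$. The complex
$$\II'\otimes(\det\II')^{-1}$$
also extends $\II$, and has trivial determinant because the rank is 1. By Corollary \ref{nilp}, the universal pair extends over $P'$. So there is a retraction $r\colon P'\to P$ over $B$.

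The inclusion $P'\subset A$ and the composition $P'\xrightarrow{r}P\subset A$ agree on $P$. Their difference is an $\O_B$-linear derivation $\O_A\to\C_p$. It equals $\lambda$ on $J$, because the second map kills $J$. Thus $\lambda$ factors through $\Omega_{A/B}|_P$, and $\kappa=0$.
\end{proof}

\subsection{The virtual class}
Let $P\to B$ be a morphism to a nonsingular variety, with a perfect relative obstruction theory represented by vector bundles $E^{-1}\to E^0$. Behrend and Fantechi associate to it a cone in $(E^{-1})^\vee$. The intersection of this cone with the zero section is the virtual class, an integral Chow class of dimension
$$\dim B+\operatorname{rank}E^0-\operatorname{rank}E^{-1}.$$
Its Gysin restriction to a closed fiber is the virtual class of the restricted obstruction theory. See \cite[Section 5 and Proposition 7.2]{BF} and \cite[Section 4]{Man}.

\begin{thm}\label{vir}
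Let $X$ be a nonsingular projective 3-fold. The fixed determinant obstruction theory $\alpha$ of the complexes $I\in D^b(X)$ is perfect, and defines a class
$$[P_n(X,\beta)]^{vir}\in A_{c_\beta}(P_n(X,\beta),\Z),$$
where $c_\beta=\int_\beta c_1(X)=-\chi(R\Hom(I,I)_0)$.

If $X$ is the fiber of a family of 3-folds $\mathcal X\to B$ over a point $i_0\colon\{0\}\hookrightarrow B$ of a nonsingular variety, there is a class
$$[\mathcal P_n(\mathcal X,\beta)]^{vir}\in A_{c_\beta+\dim B}(\mathcal P_n(\mathcal X,\beta),\Z)$$
satisfying $i_0^![\mathcal P_n(\mathcal X,\beta)]^{vir}=[P_n(X,\beta)]^{vir}$.
\end{thm}

\begin{proof}
Apply the construction above to Proposition \ref{pot}, over a point and over $B$. Lemma \ref{exts} gives the dimensions. The universal complex, its Atiyah class and $\EE$ are compatible with base change. So the obstruction theory of $\mathcal P_n(\mathcal X,\beta)$ restricts to that of $P_n(X,\beta)$, which gives the last claim.
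\end{proof}

\subsection{Variants}
Section \ref{core} used neither the purity of $F$ nor the dimension of the fibers. Its proofs apply unchanged to smooth projective families of any relative dimension, and to pairs for which, on each fiber,
\begin{enumerate}
\item[(i)] $F$ is supported in codimension at least 2,
\item[(ii)] the cokernel of $s$ is supported in codimension at least 3.
\end{enumerate}
Hence Theorem \ref{main} and Corollary \ref{nilp} also hold for subschemes of codimension at least 2, and for the 2-dimensional pairs on 4-folds of \cite{BKP,GJL}.

\end{document}
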